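\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{extthm}{Theorem}
\renewcommand{\theextthm}{\Alph{extthm}}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbd}{\mathbb{D}}
\newcommand{\bbt}{\mathbb{T}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbp}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Sharp asymptotics of the hole probability]{Sharp Asymptotics of the Hole Probability for Gaussian Entire Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P_H(r)$ be the probability that the Gaussian entire function
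$\sum\phi_na_nz^n$, with $a_0=1$, does not vanish in $\{|z|<r\}$, and let
$S(r)=2\sum\log^+(a_nr^n)$. For log-concave $a_n$ we prove that
$P_H(r)\le e^{-S(r)}$ for every $r$, and that $-\log P_H(r)\sim S(r)$ with no
exceptional set. Outside a set of finite logarithmic measure the error is
$O(\log^{2+\epsilon}S(r))$, and the exponent $2$ is optimal. We also find the
largest possible size of the error for arbitrary coefficients. For
$a_n=1/\sqrt{n!}$ we obtain the asymptotics of the probability itself:
\[
P_H(r)\sim\frac1e\prod_{k\ge1}\bigl(1-e^{-k}\bigr)
\prod_{n\ge1}\Bigl(1+\frac{r^{2n}}{n!}\Bigr)^{-1}.
\]
\end{abstract}

\maketitle

\section{Introduction}

Let $\phi_0,\phi_1,\dots$ be independent standard complex Gaussians, and let
\[
f(z)=\sum_{n=0}^\infty\phi_na_nz^n .
\]
Here $a_0=1$, $a_n\ge0$, $a_n^{1/n}\to0$, and infinitely many $a_n$ are
non-zero. We write $P_H(r)$ for the probability that $f$ does not vanish in
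$\{|z|<r\}$, and $p_H(r)=-\log P_H(r)$. The estimates for $p_H(r)$ involve the
functions
\begin{gather*}
S(r)=2\sum_{n\ge1}\log^+(a_nr^n),\qquad \mu(r)=\max_{n\ge0}a_nr^n,\\
N(r)=\#\{n\ge1:a_nr^n\ge1\}.
\end{gather*}
A set $E\subset[1,\infty)$ is of \emph{finite logarithmic measure} (FILM) if
$\int_Edt/t<\infty$. The sequence $a_n$ is \emph{log-concave} if it is positive
and $a_n^2\ge a_{n-1}a_{n+1}$ for $n\ge1$.

For $a_n=1/\sqrt{n!}$, Sodin and Tsirelson \cite{ST} showed that
$p_H(r)\asymp r^4$, and Nishry \cite{N1,N3} proved that
$p_H(r)=\frac{e^2}4r^4+O(r^2\log r)$. Later work on the zeros conditioned on a
hole \cite{GN,Du} gives error terms of the same size, up to logarithms. For
log-concave coefficients, Nishry \cite{N2} proved that $p_H(r)\sim S(r)$ outside
a set of FILM. He then removed the log-concavity assumption \cite{N3}, and his
thesis \cite{N4} gives
\begin{equation}\label{eq:old}
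p_H(r)=S(r)+O\bigl(S(r)^{1/2+\epsilon}\bigr)
\end{equation}
outside a set of FILM. He asked whether this error term is optimal for regular
coefficients. Kuryliak and Skaskiv \cite{KS} refined the upper bound to
$p_H\le S+N\exp((2+\epsilon)\sqrt{\log N})$, again outside a set of FILM.

Our first result removes the exceptional set from the main theorem of
\cite{N2}, and answers Nishry's question in the negative. We usually omit the
argument $r$.

\begin{thm}\label{thm:lc}
Suppose that $a_n$ is log-concave.
\begin{enumerate}
\item[(i)] We have $p_H\ge S$ for every $r>0$, and
$p_H\le S+CN\le S+CS/\log\mu$ for every $r\ge e/a_1$. In particular,
$p_H(r)\sim S(r)$ as $r\to\infty$.
\item[(ii)] Outside a set of FILM,
\[
S\le p_H\le S+C(\log N)^2(\log\log N)^3 .
\]
\end{enumerate}
\end{thm}

Since $N\le S$ for $r\ge e/a_1$, the error in (ii) is $O(\log^{2+\epsilon}S)$.
Without log-concavity the error can be much larger.

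\begin{thm}\label{thm:gen}
For arbitrary coefficients, $p_H\ge S-CN$ for every $r>0$, and
$p_H\le S+N\log N+CN$ outside a set of FILM.
\end{thm}

Outside a set of FILM we have $N\le C\sqrt S\log S$ (see
Section~\ref{sec:proofs}), so Theorem~\ref{thm:gen} contains \eqref{eq:old}.
For the classical coefficients we determine $P_H(r)$ up to a factor $1+o(1)$.

\begin{thm}\label{thm:exact}
Let $a_n=(n!)^{-\alpha}$ with $\alpha\ge\frac12$. Then, as $r\to\infty$,
\[
P_H(r)=(\kappa_\alpha+o(1))\prod_{n\ge1}\frac1{1+a_n^2r^{2n}},
\]
where $\kappa_{1/2}=e^{-1}\prod_{k\ge1}(1-e^{-k})$, and
$\kappa_\alpha=\prod_{k\ge1}(1-e^{-2\alpha k})$ for $\alpha>\frac12$. In
particular, for $a_n=1/\sqrt{n!}$,
\begin{equation}\label{eq:GEF}
p_H(r)=\frac{e^2}4r^4-\frac e2r^2\log(2\pi r^2)+\frac18\log^2(2\pi r^2)
+\frac16\log r+O(1).
\end{equation}
\end{thm}

Thus $p_H-S$ is bounded for $\alpha\ge\frac12$. For $\alpha<\frac12$ it tends to
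infinity, by Proposition~\ref{prop:low}(b) with $m=1$. The last theorem shows
that there is little room for improvement in Theorems~\ref{thm:lc} and
\ref{thm:gen}.

\begin{thm}\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item[(a)] There is a log-concave sequence such that
$p_H\ge S+c(\log N)^2/\log\log N$ for all large $r$.
\item[(b)] For every function $\omega(n)\to\infty$ there is a log-concave
sequence such that $p_H\ge S+N/\omega(N)$ for an unbounded set of $r$.
\item[(c)] If $a_n=0$ for all $n\ge1$ other than powers of $4$, then
$p_H\ge S+N\log N-CN$ for every $r$. For some sequence of this kind,
$\limsup_{r\to\infty}p_H/S=\infty$.
\end{enumerate}
\end{thm}

\begin{rem*}
In \cite[Section 4]{KS} it is also asserted that $p_H\ge S+N\log N-4N$ for all
coefficients and all large $r$. Theorem~\ref{thm:lc} shows that this is false.
The argument there applies, at a fixed radius, an inequality that is known only
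beyond a random radius.
\end{rem*}

The proofs rest on two facts. The first is that the hole probability is a
non-increasing function of each $a_n$, $n\ge1$. We deduce this from a theorem of
Berndtsson on Bergman kernels. The second is that zero-free polynomials are
parametrized by the Schur recursion, with an explicit Jacobian. We do not know
whether $p_H\ge S$ holds for arbitrary coefficients.

\section{Preliminaries}

\subsection{Notation}

We write $\bbd$ for the open unit disk, $\bbt$ for the unit circle and $\sigma$
for the normalized arc length on $\bbt$. The $k$-th Taylor coefficient of $h$ is
$\wh h(k)$. A function is called \emph{zero-free} if it does not vanish on
$\overline\bbd$, and $\min|h|$ is the minimum over $\overline\bbd$. Positive
constants are denoted by $c$ and $C$. They are absolute, except in
Section~\ref{sec:exact}, where they may depend on $\alpha$.

For a non-negative sequence $b=(b_k)_{k\ge1}$ with $\limsup b_k^{1/k}<1$, let
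$P(b)$ be the probability that
\[
F(z)=\phi_0+\sum_{k\ge1}\phi_kb_kz^k
\]
is zero-free. Let $F_n$ be the partial sum of degree $n$. Almost surely $F$ has
no zeros on $\bbt$, since $\phi_0$ has a density and $(F-\phi_0)(\bbt)$ has zero
area. By Hurwitz's theorem, $P(b)=\lim_n\bbp(F_n\text{ is zero-free})$. Unless
stated otherwise we take $b_k=a_kr^k$, so that $P(b)=P_H(r)$.

\subsection{A growth lemma}

We need Borel's classical lemma.

\begin{lem}\label{lem:borel}
Let $u(r)$ be non-decreasing and unbounded. Let $\delta$ be a positive
non-increasing function with $\sum_j\delta(j)<\infty$. Then, outside a set of
FILM,
\[
u\bigl(re^{\delta(u(r))}\bigr)\le u(r)+1,\qquad
u\bigl(re^{-\delta(u(r))}\bigr)\ge u(r)-1 .
\]
\end{lem}

\begin{proof}
Let $r_j=\inf\{r:u(r)\ge j\}$. If $j\le u(r)<j+1$ and one of the inequalities
fails, then $\log r$ is within $\delta(j)$ of $\log r_j$ or of $\log r_{j+1}$.
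\end{proof}

\subsection{Monotonicity of the hole probability}

The following is \cite[Theorem 1.1]{Ber}.

\begin{extthm}\label{thm:B}
Let $\psi$ be plurisubharmonic in a pseudoconvex domain
$\Omega\subset\bbc^l_t\times\bbc^n_\xi$. Let $B_t$ be the Bergman kernel of the
slice $\Omega_t$ with the weight $e^{-\psi(t,\cdot)}$. Then $\log B_t(\xi,\xi)$
is plurisubharmonic in $\Omega$, or identically $-\infty$.
\end{extthm}

\begin{lem}\label{lem:mono}
If $b_k\le b_k'$ for all $k\ge1$, then $P(b)\ge P(b')$.
\end{lem}

\begin{proof}
It suffices to treat polynomials of degree $n$ and to condition on
$\phi_0=w\ne0$. Let
\[
\Omega=\Bigl\{(t,\xi)\in\bbc^n\times\bbc^n:\
w+\sum_{k=1}^nt_k\xi_kz^k\text{ is zero-free}\Bigr\}.
\]
This open set is preserved by the maps $\xi\mapsto\xi_\zeta=(\zeta^k\xi_k)_k$,
$|\zeta|\le1$, so it is connected. It is pseudoconvex, because
\[
\|t\|^2+\|\xi\|^2+\max_{|z|\le1}\Bigl(-\log\Bigl|w+\sum t_k\xi_kz^k\Bigr|\Bigr)
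\]
is a continuous plurisubharmonic exhaustion function.

Take $\psi=\|\xi\|^2$. If $u$ is holomorphic in $\Omega_t$ and $\xi\in\Omega_t$,
then $|u(0)|^2\le\int_\bbt|u(\xi_\zeta)|^2\,d\sigma(\zeta)$. Integrating in $\xi$
gives
\[
|u(0)|^2\int_{\Omega_t}e^{-\psi}\le\int_{\Omega_t}|u|^2e^{-\psi},
\]
with equality for constant $u$. Hence $1/B_t(0,0)=\int_{\Omega_t}e^{-\psi}$. This
is $\pi^n$ times the conditional hole probability for $b_k=|t_k|$. By
Theorem~\ref{thm:B}, $\log B_t(0,0)$ is a subharmonic function of each
$t_k\in\bbc$. It is also radial, and therefore non-decreasing in $|t_k|$.
\end{proof}

\subsection{Zero-free polynomials}

Let $\K_n\subset\bbc^n$ be the set of zero-free polynomials $h$ of degree at most
$n$ with $h(0)=1$. Write $\tilde h(z)=\overline{h(1/\bar z)}$. For
$\gamma_1,\gamma_2,\dots\in\bbd$, the Schur recursion is
\begin{equation}\label{eq:schur}
h_0=1,\qquad h_j=h_{j-1}+\gamma_jz^j\tilde h_{j-1}.
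\end{equation}
Since $|\tilde h|=|h|$ on $\bbt$, induction and the maximum principle show that
$h_j\in\K_j$ and
\begin{equation}\label{eq:ratio}
|h_j/h_{j-1}-1|\le|\gamma_j|\quad\text{on }\overline\bbd .
\end{equation}
Conversely, if $h_j\in\K_j$, then $\gamma_j=\wh h_j(j)$ lies in $\bbd$ and
$h_{j-1}=(h_j-\gamma_jz^j\tilde h_j)/(1-|\gamma_j|^2)$ lies in $\K_{j-1}$. So
$(\gamma_1,\dots,\gamma_n)\mapsto h_n$ is a bijection from $\bbd^n$ onto $\K_n$.

If $\iota$ is an antilinear involution of $\bbc^d$, then
$p\mapsto p+\gamma\,\iota p$ has real determinant $(1-|\gamma|^2)^d$. Hence our
bijection has Jacobian $\prod_j(1-|\gamma_j|^2)^{j-1}$. This recovers the known
formula $\vol\K_n=\pi^n/n!$ (see \cite{CV}).

From now on the $\gamma_j$ are independent, with densities
$\frac j\pi(1-|\gamma|^2)^{j-1}$ on $\bbd$. Thus $h_n$ is uniformly distributed
in $\K_n$. Let $T_n$ be independent of the $\gamma_j$, with density
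$t^ne^{-t}/n!$ on $(0,\infty)$.

\begin{lem}\label{lem:formula}
Let $b_1,\dots,b_n>0$ and $\En_n=T_n\sum_{k=1}^n|\wh h_n(k)|^2/b_k^2$. For every
$\epsilon\ge0$,
\[
\bbp\bigl(\min|F_n|>\epsilon\bigr)=\prod_{k=1}^nb_k^{-2}\cdot
\Ex\Bigl[e^{-\En_n};\ \sqrt{T_n}\min|h_n|>\epsilon\Bigr].
\]
\end{lem}

\begin{proof}
The variable $t=|\phi_0|^2$ has density $e^{-t}$. Given $t$, the coefficients
$c_1,\dots,c_n$ of $F_n/\phi_0$ have density
$\prod_k\frac t{\pi b_k^2}e^{-t|c_k|^2/b_k^2}$. Integrate over $\K_n$ and use
$\vol\K_n=\pi^n/n!$.
\end{proof}

We collect the properties of $h_n$ that we need. Part (c) is known (see
\cite{CN}), and its proof follows Diaconis and Shahshahani \cite{DS}.

\begin{lem}\label{lem:h}
\leavevmode
\begin{enumerate}
\item[(a)] $\Ex|\wh h_n(k)|^2=(n+1-k)/(n+1)$ for $0\le k\le n$.
\item[(b)] $\bbp(\min|h_n|\le\epsilon)\le C(n^3\epsilon)^{1/4}$ for $n\ge1$.
\item[(c)] Almost surely, $h_n$ converges locally uniformly in $\bbd$ to
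$h_\infty=\exp\sum_{k\ge1}\ell_kz^k$, where the $\sqrt k\,\ell_k$ are independent
standard complex Gaussians.
\item[(d)] If $n\ge2m$, then the density of $(\wh h_n(1),\dots,\wh h_n(m))$ is at
most $2^mm!/\pi^m$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $\Ex\gamma_n=0$ and $\Ex|\gamma_n|^2=1/(n+1)$. So
$v_{n,k}=\Ex|\wh h_n(k)|^2$ satisfies $v_{n,k}=v_{n-1,k}+v_{n-1,n-k}/(n+1)$, and
the claim follows by induction.

(b) The Bernstein--Szeg\H o identity \cite[Section 1.7]{Sim} states that
\[
X:=\int_\bbt|h_n|^{-2}\,d\sigma=\prod_{j\le n}(1-|\gamma_j|^2)^{-1}.
\]
Hence $\Ex X^{1/2}=\prod_{j\le n}\frac{2j}{2j-1}\le2\sqrt n$. By (a),
$Y=1+\max_\bbt|h_n'|$ satisfies $\Ex Y\le2n^2$. The minimum $w=\min|h_n|\le1$ is
attained on $\bbt$, and $|h_n|\le2w$ on an arc of length $2w/Y$. Therefore
$1/w\le4\pi XY$. The Cauchy--Schwarz inequality gives
$\Ex w^{-1/4}\le Cn^{3/4}$, and (b) follows.

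(c) By (a), $h_n$ is an $L^2$-bounded martingale with values in the Hardy space
of each disk $\{|z|<\rho\}$, $\rho<1$. So it converges, and the limit has no
zeros by Hurwitz's theorem. Write $h_n=\prod_{i\le n}(1-x_iz)$, with the $x_i$ in
random order. The density of $x\in\bbd^n$ is proportional to
$\prod_{i<j}|x_i-x_j|^2$. Hence the Schur polynomials $s_\lambda(x)$ are
orthogonal, and
\[
\Ex|s_\lambda(x)|^2=\prod_i\frac{n+1-i}{\lambda_i+n+1-i}\longrightarrow1 .
\]
Expand products of the power sums $p_k=\sum_ix_i^k$ in Schur polynomials, and use
the orthogonality of the characters of the symmetric group. We get
\[
\Ex\prod_kp_k^{m_k}\bar p_k^{\,m_k'}\longrightarrow
\prod_k\delta_{m_k,m_k'}\,k^{m_k}m_k! .
\]
These are the moments of independent complex Gaussians with variances $k$.
Finally, $\ell_k=-\lim_np_k/k$.

(d) Condition on $\gamma_j$, $j>m$, and put $L_jp=p+\gamma_jz^j\tilde p$. Then
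$h_n=L_n\cdots L_{m+1}h_m$, and $h_m$ has density at most $m!/\pi^m$. For
$1\le i\le m$, let $V_i$ be the complex span of $z^i,\dots,z^m$. The map
$L_{m+i}$ preserves $V_i$, and its real determinant there is
$(1-|\gamma_{m+i}|^2)^{m+1-i}$.

If $p$ has frequencies in $[i,j-i-1]$, then $L_jp$ has frequencies in $[i,j-i]$
and the same coefficient of $z^i$. By induction on $j$, the map
$L_n\cdots L_{m+i+1}$ on $V_i$ preserves the coefficient of $z^i$ and creates no
lower frequencies. Now let $\Delta_i$ be the real determinant on $V_i$ of
$L_n\cdots L_{m+i}$ followed by truncation to degree $m$, and let
$\Delta_{m+1}=1$. We have shown that
$\Delta_i=(1-|\gamma_{m+i}|^2)^{m+1-i}\Delta_{i+1}$. So the density in question
is at most
\[
\frac{m!}{\pi^m}\,\Ex\Delta_1^{-1}
=\frac{m!}{\pi^m}\prod_{i=1}^m\frac{m+i}{2i-1}=\frac{2^mm!}{\pi^m}.\qedhere
\]
\end{proof}

\section{Upper Bound for $p_H(r)$}

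This section contains three estimates, one for each of the upper bounds in
Theorems~\ref{thm:lc} and \ref{thm:gen}.

\begin{prop}\label{prop:up}
\leavevmode
\begin{enumerate}
\item[(a)] If $a_n$ is log-concave and $b_1\ge e$, then $p_H\le S+CN$.
\item[(b)] There is $c_0>0$ such that, if $n\ge1$ and
$\sum_{k>n}b_k\le c_0n^{-3}$, then
\[
p_H\le S+2+9\sum_{k=1}^n\log\Bigl(1+\frac{n+1-k}{\max(1,b_k^2)}\Bigr).
\]
\item[(c)] If $0<\delta<1$ and $N'=N(re^\delta)\ge1$, then
\[
p_H\le S+N'\log N'+C(N'+\delta^{-2}).
\]
\end{enumerate}
\end{prop}

\begin{proof}
(a) We have $\log b_1\ge1$ and $\log b_{N+1}<0$. By concavity,
$\log b_k\le-(k-N-1)/N$ for $k>N$. With $\rho=e^{-1/(2N)}$ this gives
$b_k\le\rho^k$ for $k\ge2N+2$.

Put $b_k'=\max(b_k,\rho^k)$. The density of $b_k'\phi_k$ is at least
$(\rho^k/b_k')^2$ times the density of $\rho^k\phi_k$. Peres and Vir\'ag
\cite[Theorem 2]{PV} proved that $P((\rho^k)_k)=\prod_{k\ge1}(1-\rho^{2k})$, and
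this product is at least $e^{-\pi^2N/6}$. By Lemma~\ref{lem:mono},
\[
P(b)\ge P(b')\ge e^{-\pi^2N/6}\prod_{k\le2N+1}\frac{\rho^{2k}}{\max(1,b_k^2)}
\ge e^{-S-CN}.
\]

(b) Put $d_k=n+1-k$. Let $b_k'=(b_k^2+d_k)^{1/2}$ for $k\le n$, and $b_k'=b_k$
for $k>n$. We apply Lemma~\ref{lem:formula} to $b'$, with $\epsilon=2c_0n^{-3}$.
By Lemma~\ref{lem:h}(a),
\[
\Sigma:=\Ex\,\En_n=\sum_{k\le n}\frac{d_k}{b_k^2+d_k}.
\]
We have $\bbp(\En_n>4\Sigma)\le\frac14$ and $\bbp(T_n<\frac18)\le\frac18$. If
$c_0$ is small, Lemma~\ref{lem:h}(b) gives
$\bbp(\min|h_n|\le\sqrt8\,\epsilon)\le\frac18$. So the expectation in
Lemma~\ref{lem:formula} is at least $\frac12e^{-4\Sigma}$. Independently of
$F_n$, we have $\sum_{k>n}b_k|\phi_k|\le\epsilon$ with probability at least
$\frac12$. Together with Lemma~\ref{lem:mono}, this gives
\[
p_H\le-\log P(b')\le\sum_{k\le n}\log(b_k^2+d_k)+4\Sigma+\log4 .
\]
Let $A_k=\log(1+d_k/\max(1,b_k^2))$. Then
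$\log(b_k^2+d_k)\le2\log^+b_k+A_k$ and $d_k/(b_k^2+d_k)\le2A_k$, which proves
(b).

(c) As in \cite{N2,N3}, we make the constant term dominate. The set
$\Lambda'=\{k\ge1:b_k\ge e^{-\delta k}\}$ has $N'$ elements, and
$\sum_{k\notin\Lambda'}b_k\le1/\delta$. The function $F$ is zero-free if
\[
|\phi_0|>\sqrt{N'}+\frac2\delta,\qquad
\sum_{k\notin\Lambda'}b_k|\phi_k|\le\frac2\delta,\qquad
b_k|\phi_k|\le\frac1{\sqrt{N'}}\quad(k\in\Lambda').
\]
These events are independent. Their probabilities are at least
$e^{-C(N'+\delta^{-2})}$, $\frac12$ and $(2N'\max(1,b_k^2))^{-1}$, respectively.
\end{proof}

\section{Lower Bound for $p_H(r)$}

The goal of this section is the following proposition. It is trivial for $N=0$,
so we assume that $N\ge1$.

\begin{prop}\label{prop:low}
\leavevmode
\begin{enumerate}
\item[(a)] For arbitrary coefficients, $p_H\ge S-CN$.
\item[(b)] If $a_n$ is log-concave, then $p_H\ge S+N/(e\mu^2)$. Moreover, for
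$1\le m\le N/2$,
\[
p_H\ge S+\sum_{k=1}^m\log\frac N{4kb_k^2}.
\]
\item[(c)] If $a_n=0$ for all $n\ge1$ other than powers of $4$, then
$p_H\ge S+N\log N-CN$.
\end{enumerate}
\end{prop}

\subsection{Volume estimates}

For a set $\Lambda$ of $N$ positive integers, let
$\mathcal P_\Lambda\cong\bbc^N$ be the span of $z^k$, $k\in\Lambda$. Let
$\K_\Lambda$ be the set of zero-free polynomials in $1+\mathcal P_\Lambda$.

\begin{lem}\label{lem:vol}
For every $\Lambda$ we have $\vol\K_\Lambda\le C^N/N!$.
\end{lem}

\begin{proof}
Let $d=2N$, and let $p_1,\dots,p_d$ be the standard real basis of
$\mathcal P_\Lambda$. For $z\in\bbt^d$, consider the map
\[
\K_\Lambda\to(\bbr/\pi\mathbb Z)^d,\qquad h\mapsto(\arg h(z_i))_{i\le d}.
\]
Its Jacobian is $J(h,z)=\det\bigl(\im(p_j(z_i)/h(z_i))\bigr)$. If $h\ne h'$ have
the same image, then $(h'-h)/h$ is real at each $z_i$, and so $J(h,z)=0$. Thus
the map is injective on $\{J\ne0\}$, and
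\begin{equation}\label{eq:phase}
\int_{\K_\Lambda}|J(h,z)|\,dh\le\pi^d .
\end{equation}

Now fix $h\in\K_\Lambda$. The norm $\|p\|_h=\int_\bbt|\im(p/h)|\,d\sigma$ on
$\mathcal P_\Lambda$ is the support function of a zonoid $Z$. Its unit ball $B$
is the polar body of $Z$. The volume formula for zonoids
\cite[Section 5.3]{Sch} and Reisner's inequality \cite{Rei} state that
\[
\vol Z=\frac{2^d}{d!}\int_{\bbt^d}|J(h,z)|\,d\sigma^d(z),\qquad
\vol Z\cdot\vol B\ge\frac{4^d}{d!}.
\]
So $\int|J|\,d\sigma^d\ge2^d/\vol B$. In view of \eqref{eq:phase}, it is enough
to show that $\vol B\le C^N/N!$.

The function $p/h$ is analytic in $\overline\bbd$ and vanishes at $0$. By
Kolmogorov's theorem on conjugate functions,
$\int|p/h|^{1/2}d\sigma\le C\|p\|_h^{1/2}$. Hence
\[
\vol B\le e^{CN}I,\qquad
I=\int_{\mathcal P_\Lambda}\exp\Bigl(-N\int_\bbt|p/h|^{1/2}d\sigma\Bigr)dp .
\]
The mean of $|\det(w_i^k)_{i\le N,\,k\in\Lambda}|^2$ over $w\in\bbt^N$ is $N!$.
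As in \cite{N3}, we fix a point $w$ at which it is at least $N!$. For
$\zeta\in\bbt$, put $g_\zeta(p)=\sum_i|p(\zeta w_i)/h(\zeta w_i)|^{1/2}$. A linear
change of variables gives
\[
\int_{\mathcal P_\Lambda}e^{-g_\zeta(p)}dp
\le\frac{C^N}{N!}\prod_{i\le N}|h(\zeta w_i)|^2 .
\]
We have $N\int|p/h|^{1/2}d\sigma=\int g_\zeta(p)\,d\sigma(\zeta)$ and
$\int\log|h|\,d\sigma=0$. Therefore, by H\"older's inequality,
\[
\log I\le\int_\bbt\log\Bigl(\int_{\mathcal P_\Lambda}e^{-g_\zeta(p)}dp\Bigr)
d\sigma(\zeta)\le\log\frac{C^N}{N!}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:lac}
If $\Lambda$ consists of powers of $4$, then
$\vol\K_\Lambda\le(18\pi)^N/(2N)!$.
\end{lem}

\begin{proof}
We use Laguerre's polar derivative. Let $g$ be zero-free of degree at most $n$,
and put $g_1=g-zg'/n$. On $\bbt$ we have $\re(zg'/g)<n/2$. Hence
$\re(g_1/g)>\frac12$ on $\overline\bbd$, so $g_1$ is zero-free, and
$|g_1|>|g'|/n$ on $\bbt$. Apply this to $g-w$ for all $|w|<\min|g|$. It follows
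that $|g_1|\ge\min|g|+|g'|/n$ on $\bbt$, and so
\[
\min|g_1|\ge\min|g|+|\wh g(n)|-\sum_{k<n}\frac kn|\wh g(k)| .
\]

Start from $1+\sum c_kz^k\in\K_\Lambda$, and perform this operation for each
$n\in\Lambda$, in decreasing order. Step $n$ multiplies the coefficient of $z^k$
by $1-k/n$, so we end with the constant $1$. For $k\in\Lambda$ we have
$\sum_{n\in\Lambda,\,n>k}k/n\le\frac13$. Thus, until step $k$, the coefficient of
$z^k$ has modulus between $\frac23|c_k|$ and $|c_k|$. Adding up the inequalities,
we get $1\ge(\frac23-\frac13)\sum|c_k|$. The set $\{\sum|c_k|\le3\}$ has volume
$(18\pi)^N/(2N)!$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:low}}

Let $\Lambda=\{k\ge1:b_k\ge1\}$. By Lemma~\ref{lem:mono}, we can only increase
$P(b)$ by replacing $b_k$ with $0$ for $k\notin\Lambda$. Given $|\phi_0|^2=t$, the
coefficients of $F/\phi_0$ then have density at most $e^{-S}(t/\pi)^N$. Hence
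\[
P_H\le e^{-S}\,\frac{N!}{\pi^N}\,\vol\K_\Lambda .
\]
Parts (a) and (c) now follow from Lemmas~\ref{lem:vol} and \ref{lem:lac}.

In case (b) we have $\Lambda=\{1,\dots,N\}$, and Lemma~\ref{lem:formula} gives
$P_H\le e^{-S}\Ex e^{-\En_N}$. Let $X=T_N\sum_{k=1}^N|\wh h_N(k)|^2$. The same
lemma, applied with all $b_k^2$ equal to $1/e$, shows that
$\Ex e^{-eX}\le e^{-N}$. Since $\En_N\ge X/\mu^2$, Jensen's inequality gives
$\Ex e^{-\En_N}\le e^{-N/(e\mu^2)}$. For the second estimate, we keep only the
first $m$ terms of $\En_N$ and use Lemma~\ref{lem:h}(d):
\[
\Ex e^{-\En_N}\le2^mm!\prod_{k\le m}b_k^2\cdot\Ex T_N^{-m},\qquad
\Ex T_N^{-m}=\frac{(N-m)!}{N!}\le\Bigl(\frac2N\Bigr)^m .
\]
This completes the proof. \qed

\section{Proofs of Theorems \ref{thm:lc}, \ref{thm:gen} and \ref{thm:sharp}}
\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:lc}}

The piecewise linear interpolation of $\log b_k$ on $[0,N]$ is concave and
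non-negative, and its maximum is $\log\mu$. Its integral lies between
$\frac N2\log\mu$ and $S/2$, so $S\ge N\log\mu$. Part (i) now follows from
Propositions~\ref{prop:up}(a) and \ref{prop:low}(b).

For part (ii), put
\[
\delta=\frac1{\log N(\log\log N)^2},\qquad\delta'=\frac1{(\log\log N)^2}.
\]
Apply Lemma~\ref{lem:borel} to $u=\log N$ and to $u=\log\log N$. Outside a set of
FILM, $r$ is large and
\begin{equation}\label{eq:normal}
N_-:=N(re^{-\delta})\ge N/e,\qquad N(re^{-\delta'})\ge N^{1/e}.
\end{equation}
Thus $b_k\ge e^{\delta k}$ for $k\le N_-$, and $b_k\ge e^{\delta'k}$ for
$k\le N^{1/e}$. In particular, $\log b_{N_-}\ge\delta N/3$. Since
$b_N\ge1>b_{N+1}$, concavity gives
\begin{align*}
\log b_k&\ge\delta(N-k)/3&&(N_-\le k\le N),\\
\log b_k&\le-\delta(k-N-1)/3&&(k>N).
\end{align*}

Let $M=\lceil15\delta^{-1}\log N\rceil$ and $n=N+M\le2N$. Then
$\sum_{k>n}b_k\le C\delta^{-1}N^{-5}$, so Proposition~\ref{prop:up}(b) applies.
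We split the sum in it into three ranges. The terms with $k\le N^{1/e}$
contribute at most
\[
\sum_{k\ge1}\log\bigl(1+2Ne^{-2\delta'k}\bigr)\le C(\log N)^2/\delta' .
\]
For $N^{1/e}<k<N-M$ we have $b_k\ge N^5$, so these terms contribute at most $1$.
The terms with $k\ge N-M$ contribute at most
\[
(2M+1)\log(2M+2)\le C(\log N)^2(\log\log N)^3 .
\]
This proves (ii). \qed

\subsection{Proof of Theorem \ref{thm:gen}}

The lower bound is Proposition~\ref{prop:low}(a). For the upper bound, apply
Lemma~\ref{lem:borel} with $u=(\log N)^2$ and $\delta=(\log N)^{-3}$. Outside a
set of FILM, $N'=N(re^\delta)$ satisfies $\log N'\le\log N+1/(2\log N)$. Hence
$N'\log N'\le N\log N+CN$, and we conclude by Proposition~\ref{prop:up}(c). \qed

\medskip

The first inequality in \eqref{eq:normal} does not use log-concavity. It implies
that $S\ge2\delta(1+\dots+N_-)\ge c\delta N^2$. This gives the estimate
$N\le C\sqrt S\log S$ mentioned in the introduction.

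\subsection{Proof of Theorem \ref{thm:sharp}}

(a) Take $a_n=\prod_{j=1}^n1/\log(j+2)$. Then $b_k\le r^k$, and $b_k\ge1$ for
$k\le e^r-2$. Hence $r\le\log(N+3)$. Let $m=\lfloor\log N/(4\log\log N)\rfloor$.
For large $r$ and $k\le m$ we have $4kb_k^2\le N^{2/3}$. By
Proposition~\ref{prop:low}(b), $p_H-S\ge\frac m3\log N$.

(b) Take integers $0=m_0<m_1<\dots$, and put $a_n/a_{n-1}=e^{-i}$ for
$m_{i-1}<n\le m_i$. Then $N(e^i)\ge m_i$, while $\mu(e^i)$ depends only on
$m_1,\dots,m_{i-1}$. Choose $m_i$ so large that $\omega(n)\ge e\,\mu(e^i)^2$ for
all $n\ge m_i$, and apply Proposition~\ref{prop:low}(b) at $r=e^i$.

(c) The inequality is Proposition~\ref{prop:low}(c). For the example, split the
powers of $4$ into consecutive finite blocks $I_1,I_2,\dots$, and put
$a_n=i^{-n}$ for $n\in I_i$. Then $N(i)\ge\#I_i$, while $S(i)$ depends only on
the earlier blocks. If we choose $\#I_i\ge i(S(i)+1)$, then
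$p_H(i)\ge N(i)\ge iS(i)$ for large $i$. \qed

\section{Proof of Theorem \ref{thm:exact}}\label{sec:exact}

\subsection{Preparations}

Let $q=e^{-2\alpha}$. Put $\tau=e$ if $\alpha=\frac12$, and $\tau=0$ if
$\alpha>\frac12$. Stirling's formula gives $N=er^{1/\alpha}+O(\log r)$. Hence
\begin{equation}\label{eq:coef}
\frac{b_k^2}{b_{k-1}^2}=q\Bigl(\frac Nk\Bigr)^{2\alpha}
\Bigl(1+O\Bigl(\frac{\log N}N\Bigr)\Bigr),\qquad
\frac N{b_1^2}=\tau+O(N^{-c}),
\end{equation}
and $b_k^2\ge cN^k$ for $k\le3$. For large $r$ we have $b_N^2\in[1,2/q]$. The
ratio in \eqref{eq:coef} is at least $\frac43$ for $k\le N/4$, and at most
$\frac34$ for $k\ge N/2$. Together with log-concavity, this gives
\begin{equation}\label{eq:outside}
\sum_{1\le k\le N-m}b_k^{-2}+\sum_{k>N+m}b_k^2\le C(3/4)^m+C/N\qquad
(0\le m\le N/2).
\end{equation}

Let $u=\exp\sum_{k\ge1}\ell_kz^k$ be holomorphic and non-vanishing in $\bbd$.
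Define
\[
G(u)=\exp\sum_{k\ge1}k|\ell_k|^2\frac{q^k}{1-q^k}.
\]
This functional is continuous under locally uniform convergence. By
Lemma~\ref{lem:h}(c),
\begin{equation}\label{eq:kappa}
\Ex\,\frac{e^{-\tau|\wh h_\infty(1)|^2}}{G(h_\infty)}
=\frac1{1+\tau(1-q)}\prod_{k\ge1}(1-q^k)=\kappa_\alpha .
\end{equation}

Given $m\ge1$, put $n=N+m$ and $W=\{N-m+1,\dots,n\}$. Let
$D=\operatorname{diag}(b_k)_{k\in W}$. Let $U(u)$ be the upper triangular
$W\times W$ matrix with entries $U_{kj}=\overline{\wh u(j-k)}$, $j\ge k$. For a
standard Gaussian vector $g\in\bbc^W$,
\begin{equation}\label{eq:gauss}
\Ex\exp\bigl(-\|D^{-1}Ug\|^2\bigr)=1/\det(I+U^*D^{-2}U).
\end{equation}
Write $T=T_n$ and $g_j=\sqrt T\gamma_j$ for $j\in W$. By \eqref{eq:schur},
\begin{equation}\label{eq:top}
\bigl(\sqrt T\,\wh h_n(k)\bigr)_{k\in W}=U'g,
\end{equation}
where $U'$ is upper triangular with entries
$U'_{kj}=\overline{\wh h_{j-1}(j-k)}$. Finally, let $\Pi=\prod_{k\ge1}(1+b_k^2)$.
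By \eqref{eq:outside},
\begin{equation}\label{eq:Pi}
1\le\frac{\Pi\cdot\prod_{k\le n}b_k^{-2}}{\det(I+D^{-2})}
\le\exp\bigl(C(3/4)^m+C/N\bigr).
\end{equation}

\subsection{A determinant}

For $\beta\in[1,2/q]$, let $R_{m,\beta}(u)$ be the ratio
\[
\det(I+U^*D^{-2}U)/\det(I+D^{-2}),\qquad U=U(u),
\]
computed with $b_k^2$ replaced by $\beta q^{k-N}$. It does not depend on $N$.

\begin{lem}\label{lem:det}
We have $1\le R_{m,\beta}(u)\le(1+\epsilon_m)G(u)$, where $\epsilon_m\to0$ does
not depend on $u$ or $\beta$. Moreover, $R_{m,\beta}(u)\to G(u)$ as $m\to\infty$.
\end{lem}

\begin{proof}
Index the rows and columns by $i=n-k\in\{0,\dots,2m-1\}$. Then $D^{-2}$ has
entries $q^{i-m}/\beta$. Let $s_{\lambda/\nu}(u)$ be the skew Schur function in
which the complete symmetric functions are specialized to $\wh u(k)$. The power
sums are then specialized to $k\ell_k$.

Sets of $d$ rows correspond to partitions $\lambda$ in the $d\times(2m-d)$
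rectangle, via $\{\lambda_a+d-a\}_{a\le d}$, and likewise for columns. By the
Jacobi--Trudi formula, the minors of $U$ are the numbers
$\overline{s_{\lambda/\nu}(u)}$. The Cauchy--Binet formula now gives
\[
\det(I+U^*D^{-2}U)=\sum_{d=0}^{2m}w_dZ_{m,d}(u),
\]
where
\[
w_d=\beta^{-d}q^{d(d-1)/2-md},\qquad
Z_{m,d}(u)=\sum_{\lambda\subset d\times(2m-d)}q^{|\lambda|}
\sum_{\nu\subset\lambda}|s_{\lambda/\nu}(u)|^2 .
\]
Let $Z(u)$ be the last sum taken over all partitions $\lambda$. By
\cite[I.5, Example 28]{Mac},
\[
Z(u)=G(u)\prod_{k\ge1}(1-q^k)^{-1}=G(u)Z(1).
\]
(This is the partition function of the periodic Schur process \cite{Bor}.)

Keeping only the terms $\nu=\lambda$, we see that
$Z_{m,d}(1)\le Z_{m,d}(u)\le Z(u)$. Since $w_{d+1}/w_d=q^{d-m}/\beta$, the range
$|d-m|\le m/2$ carries a proportion $1-o(1)$ of $\sum_dw_d$, uniformly in
$\beta$. In this range, $Z_{m,d}(u)\to Z(u)$ uniformly in $d$, for each fixed
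$u$. So $\sum_dw_dZ_{m,d}(u)/\sum_dw_d$ is at most $Z(u)$ and tends to $Z(u)$.
Dividing by the same quantity for $u=1$ proves the lemma.
\end{proof}

\subsection{Upper bound for $P_H(r)$}

Take a sequence of radii along which $\Pi P_H$ tends to its upper limit and
$b_N^2$ tends to some $\beta$. Fix $m$. By Lemmas~\ref{lem:mono} and
\ref{lem:formula}, and by \eqref{eq:top},
\[
P_H\le\prod_{k\le n}b_k^{-2}\cdot
\Ex\exp\bigl(-T|\wh h_n(1)|^2/b_1^2-\|D^{-1}U'g\|^2\bigr).
\]
As $r\to\infty$, we have $T/N\to1$ in probability. The vector $g$ is independent
of $h_{N-m}$ and converges in law to a standard Gaussian vector. All the $h_j$
with $N-m\le j\le n$ converge to $h_\infty$, so $U'\to U(h_\infty)$. By
\eqref{eq:coef}, \eqref{eq:gauss} and \eqref{eq:Pi},
\[
\limsup_{r\to\infty}\Pi P_H\le e^{C(3/4)^m}\,
\Ex\,\frac{e^{-\tau|\wh h_\infty(1)|^2}}{R_{m,\beta}(h_\infty)}.
\]
Now let $m\to\infty$. By Lemma~\ref{lem:det}, dominated convergence and
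\eqref{eq:kappa}, the right-hand side tends to $\kappa_\alpha$.

\subsection{Lower bound for $P_H(r)$}

Now take $m=\lfloor\log^2N\rfloor$ and $\epsilon=\exp(-\log^{3/2}N)$. Since
$\sum_{k>n}b_k\le C(3/4)^{m/2}=o(\epsilon)$, we have
$\sum_{k>n}b_k|\phi_k|\le\epsilon$ with probability $1-o(1)$. By
Lemma~\ref{lem:formula},
\begin{equation}\label{eq:start}
P_H\ge(1-o(1))\prod_{k\le n}b_k^{-2}\cdot
\Ex\bigl[e^{-\En_n};\ \sqrt T\min|h_n|>\epsilon\bigr].
\end{equation}

Write $h=h_{N-m}$ and $U=U(h)$. Let $\mathcal G$ be the event that
\begin{gather*}
|T-N|\le N^{2/3},\qquad\sum_k|\wh h(k)|^2\le N^{5/4},\qquad\min|h|>\epsilon,\\
\max_{|z|\le3/4}\bigl(|h|+|h|^{-1}\bigr)\le\log N .
\end{gather*}
By Lemma~\ref{lem:h}(a)--(c), $\bbp(\mathcal G)\to1$. Fix $(T,h)$ in
$\mathcal G$, and restrict $g$ to the ellipsoid
\[
Q(g):=\|g\|^2+\|D^{-1}Ug\|^2\le m^2 .
\]
All the estimates below are uniform in such $T$, $h$ and $g$, for large $r$.

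First, $\eta:=\sum_{j\in W}|\gamma_j|\le N^{-2/5}$. By \eqref{eq:ratio},
\begin{equation}\label{eq:close}
|h_j-h|\le2\eta|h|\quad\text{on }\overline\bbd,\qquad j\in W .
\end{equation}
In particular, $\sqrt T\min|h_n|>\epsilon$.

Next we estimate the terms of $\En_n$ with $k\le N-m$. For $3\le k\le N-m$,
log-concavity gives $b_k^2\ge\min(b_3^2,b_{N-m}^2)\ge cN^3$. By \eqref{eq:close},
$\sum_k|\wh h_n(k)|^2\le4N^{5/4}$. So these terms contribute $O(N^{-3/4})$. By
Cauchy's estimates on $\{|z|=\frac34\}$, together with \eqref{eq:coef} and
\eqref{eq:close}, the term $k=2$ is $o(1)$ and the term $k=1$ is
$\tau|\wh h(1)|^2+o(1)$.

We turn to the terms with $k\in W$. Since $\sqrt q<\frac23$, we have
$b_j/b_k\le(\frac23)^{j-k}$ for $k\le j$ in $W$. Cauchy's estimates bound the
$(k,j)$ entry of $U^{-1}=U(1/h)$ by $(\frac43)^{j-k}\log N$. They bound the same
entry of $U'-U$ by $2\eta(\frac43)^{j-k}\log N$. Summing over the diagonals, we
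get
\[
\|D^{-1}U^{-1}D\|\le9\log N,\qquad\|D^{-1}(U'-U)D\|\le18\eta\log N .
\]
Hence $\|D^{-1}g\|\le9m\log N$ and $\|D^{-1}(U'-U)g\|\le N^{-1/3}$. By
\eqref{eq:top}, we conclude that
\[
\En_n\le\tau|\wh h(1)|^2+\|D^{-1}Ug\|^2+o(1).
\]

Given $(T,h)$, the density of $g$ on the ellipsoid is
\[
\prod_{j\in W}\frac j{\pi T}\Bigl(1-\frac{|g_j|^2}T\Bigr)^{j-1}
=(1+o(1))\,\pi^{-2m}e^{-\|g\|^2},
\]
since each factor has relative error $O(N^{-1/4})$. Under the probability measure
proportional to $e^{-Q(g)}dg$, the mean of $Q$ is $2m$. So the ellipsoid carries
a proportion at least $1-2/m$ of $\int e^{-Q}$. Combining these facts with
\eqref{eq:start}, \eqref{eq:gauss} and \eqref{eq:Pi}, we obtain
\[
\Pi P_H\ge(1-o(1))\,\Ex\Bigl[e^{-\tau|\wh h(1)|^2}
\frac{\det(I+D^{-2})}{\det(I+U^*D^{-2}U)};\ \mathcal G\Bigr].
\]

By \eqref{eq:coef}, $b_k^2=b_N^2q^{k-N}(1+O(m^2/N))$ for $k\in W$. Replacing
$b_k^2$ by $b_N^2q^{k-N}$ therefore changes each determinant by a factor
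$1+O(m^3/N)$. By Lemma~\ref{lem:det}, the ratio of the determinants is at least
$(1-o(1))/G(h)$. Finally, $h\to h_\infty$ and $G\ge1$. Bounded convergence and
\eqref{eq:kappa} give $\liminf\Pi P_H\ge\kappa_\alpha$. This proves the first
assertion of Theorem~\ref{thm:exact}.

\subsection{The expansion \eqref{eq:GEF}}

By \eqref{eq:outside} with $m=0$, we have $\log\Pi=S+O(1)$, and so
$p_H=S+O(1)$. Let $\alpha=\frac12$ and $y=er^2$. Then $S$ is the maximum of
$\sum_{k<s}\log(r^{2k}/k!)$ over the integers $s\ge1$, and it is attained at
$s=N+1=y+O(\log r)$. Barnes's expansion reads
\[
\sum_{k<s}\log k!=\frac{s^2}2\log s-\frac34s^2+\frac s2\log2\pi
-\frac1{12}\log s+O(1).
\]
For $s=y+d$ with $d=O(\log r)$, it gives
\[
\sum_{k<s}\log\frac{r^{2k}}{k!}=\frac{y^2}4-\frac{d^2}2
-\frac{y+d}2\log(2\pi r^2)+\frac16\log r+O(1).
\]
Maximizing over $d$, we obtain \eqref{eq:GEF}. \qed

\end{document}
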